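\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Indispensable binomials in fixed codimension]
{Indispensable binomials in fixed codimension and the conjectures of
Lov\'asz and Sturmfels--Thomas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{toric ideal, indispensable binomials, neighbors of the origin,
monomial curve, Gr\"obner fan}
\subjclass{13F65, 13P10, 52C07, 90C10}

\begin{abstract}
A generic toric ideal has only one minimal system of binomial generators.
Lov\'asz conjectured in 1989, in the language of integer programming, that in
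fixed codimension $n$ this system is the set of lattice points of polynomially
many polytopes of dimension less than $n$. We show that the conjecture holds if
and only if $n\le 3$. In codimension three we prove it for the indispensable
binomials of every toric ideal. In every higher codimension we construct generic
monomial curves that require exponentially many polytopes. We also disprove the
conjecture of Sturmfels and Thomas that the number of facets of a Gr\"obner cone
of a toric ideal is bounded in terms of the codimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=\{a_1,\ldots,a_m\}$ be a configuration of nonzero vectors in $\Z^d$ which
generates a pointed semigroup $\N A$, and let $\Bbbk$ be a field. Give the
variable $x_i$ of $\Bbbk[x_1,\ldots,x_m]$ the $A$-degree $a_i$. The monomials of
a given $A$-degree form a finite set, called a \emph{fiber}, and the differences
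of monomials in a common fiber span the \emph{toric ideal} $I_A$, see \cite{St}.
The codimension $n$ of $I_A$ is the rank of the lattice of integer relations
among the $a_i$. We fix an $m\times n$ matrix $B$ whose columns are a basis of
this lattice. Every $h\in\Z^n$ then gives a binomial
\[ f_h={\bf x}^{(Bh)^+}-{\bf x}^{(Bh)^-}\in I_A, \]
where $u^+$ and $u^-$ denote the positive and negative parts of a vector $u$.

A binomial is \emph{indispensable} if, up to sign, it belongs to every binomial
generating set of $I_A$. Charalambous, Katsabekis and Thoma \cite{CKT} counted
the minimal systems of binomial generators of $I_A$. They showed that the generic
toric ideals of Peeva and Sturmfels \cite{PS} have exactly one, formed by the
indispensable binomials. The next problem is to describe this system, whose
cardinality can be exponential in the bit size of $B$. For a generic matrix it
is the set of \emph{neighbors of the origin}, which Scarf \cite{Sc} introduced
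as a test set for integer programs. Lov\'asz \cite{Lo} conjectured the following;
see also \cite{Wo}.
\begin{quote}
For fixed $n$, the neighbors of the origin are exactly the lattice points in a
union of polytopes of dimension less than $n$, whose number is polynomial in the
bit size of $B$.
\end{quote}
This holds for $n=2$ by the work of Scarf \cite{Sc}, and Shallcross \cite{Sh}
proved it for $4\times3$ matrices. Barvinok and Woods \cite{BW} proved a related
statement in every fixed dimension: the neighbors have a short rational
generating function. We know of no other case in which the conjecture has been
decided.

Sturmfels and Thomas \cite{ST} proposed a second way in which the codimension
should control $I_A$. They conjectured that there is a function $\varphi$ such
that every cone of the Gr\"obner fan of $I_A$ has at most $\varphi(n)$ facets.
Their further conjecture that $\varphi(3)=4$ was refuted by Ho\c{s}ten and
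Maclagan \cite{HM}. To our knowledge the existence of $\varphi$ has remained open.

In this article we decide both conjectures. In Section \ref{sec:points} we recall
how indispensable binomials are described by lattice points. In Section
\ref{sec:three} we prove Lov\'asz's conjecture for $n=3$, for any number of
variables and without assuming genericity. The proof starts from an idea of
Kannan, Lov\'asz and Scarf \cite{KLS}, that polytopes with prescribed facet
normals fall into few classes of similar shape. In Section \ref{sec:curves} we
show that the gaps of any numerical semigroup with $r$ generators appear along a
line in the generating set of a generic monomial curve in $(r+3)$-space. It
follows that Lov\'asz's conjecture fails for all $m>n\ge4$, even if polytopes of
full dimension and congruence conditions are allowed. In Section
\ref{sec:groebner} we use indispensable binomials to show that no finite value
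of $\varphi(n)$ is possible for $n\ge9$. We do not decide whether $\varphi(n)$ is
finite for $3\le n\le 8$.

\section{Indispensable binomials and lattice points}\label{sec:points}

Inequalities between vectors are read coordinatewise, and $\|\cdot\|$ is the
maximum norm. The assumptions on $A$ say that
\begin{equation}\label{eq:positive}
\{x\in\R^n \mid Bx\le0\}=\{0\}.
\end{equation}
Conversely, an integer matrix which satisfies \eqref{eq:positive}, and whose
maximal minors have greatest common divisor $1$, comes from such a configuration.
One takes for $A$ the images of the unit vectors in the free abelian group
$\Z^m/B\Z^n$.

\begin{defn}
Let $B$ be a real matrix satisfying \eqref{eq:positive}. For $h\in\Z^n$ consider
the polytope
\[ K(h)=K_B(h)=\{x\in\R^n\mid Bx\le (Bh)^+\}, \]
which contains $0$ and $h$. We set
\[ \cN(B)=\{h\in\Z^n\setminus\{0\}\mid K(h)\cap\Z^n=\{0,h\}\}. \]
A nonzero $h\in\Z^n$ is a \emph{neighbor} if no $z\in\Z^n$ satisfies $Bz<(Bh)^+$.
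Following \cite{BS}, the matrix $B$ is \emph{generic} if none of its rows vanishes
on a neighbor.
\end{defn}

The next proposition is well known; compare \cite{BS, PS}.

\begin{prop}\label{prop:dictionary}
The binomial $f_h$ is indispensable if and only if $h\in\cN(B)$. If $B$ is
generic, then $\cN(B)$ is the set of neighbors and $I_A$ is a generic toric
ideal. In that case the binomials $f_h$ with $h\in\cN(B)$, taken up to sign, form
the unique minimal system of binomial generators of $I_A$.
\end{prop}

\begin{proof}
The map $z\mapsto {\bf x}^{(Bh)^+-Bz}$ identifies $K(h)\cap\Z^n$ with the fiber
containing the two monomials of $f_h$. These monomials are coprime, so by
\cite[Corollary 2.10]{CKT} the binomial is indispensable exactly when the fiber
has no other element.

Let $B$ be generic. Every $h\in\cN(B)$ is a neighbor. Suppose that $h$ is a
neighbor and that $K(h)$ contains a lattice point $z\ne0,h$. Both $K(z)$ and
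$h+K(z-h)$ are contained in $K(h)$, so $z$ and $z-h$ are neighbors. Since $z$
satisfies one of the inequalities of $K(h)$ with equality, some row vanishes on
$z$ or on $z-h$. This is a contradiction.

If $h\ne0$ is not a neighbor, the fiber of $f_h$ contains a monomial of full
support. It has a common factor with each term of $f_h$, so $f_h$ is not a
minimal generator. Hence all minimal binomial generators have full support, which
is the definition of a generic toric ideal. The last claim follows from
\cite[Theorem 3.1]{CKT}.
\end{proof}

\begin{ex}
Let $A=\{(1,0),(1,1),(1,k),(1,k+1)\}$ with $k\ge2$. For $0\le j\le k-1$ the fiber
of degree $(k,k(j+1))$ consists of the two terms of
\[ x_1^{k-1-j}x_3^{j+1}-x_2^{k-j}x_4^{j}. \]
The number of these indispensable binomials is exponential in the bit size of
$A$. However, their exponent vectors are the lattice points of one segment. This
is the behavior that Lov\'asz's conjecture predicts.
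\end{ex}

\section{Toric ideals of codimension three}\label{sec:three}

The \emph{width} of a linear form on a polytope is the difference between its
maximum and its minimum there. The \emph{lattice width} of a rational polytope is
the least width of a nonzero integral linear form. Khinchine's flatness theorem
says that a nonempty rational polytope in $\R^n$ without lattice points has
lattice width bounded in terms of $n$ alone, see \cite{KL}. We use it in the
following form.

\begin{prop}\label{prop:flat}
There is a positive integer $\kappa$ such that every nonempty rational polytope
in $\R^2$ or $\R^3$ with at most two lattice points has lattice width at most
$\kappa$.
\end{prop}

\begin{proof}
We may assume that some linear form is not constant on the polytope. Choose
points $u,v$ of the polytope where it attains its minimum and its maximum. Shrink
the polytope by the factor $1/4$ towards each of $u$, $(u+v)/2$ and $v$. The three
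copies are disjoint and lie in the polytope, so one of them has no lattice point.
Apply the flatness theorem to this copy.
\end{proof}

In the rest of this section $B$ is an integer $m\times3$ matrix satisfying
\eqref{eq:positive}. The word \emph{polynomial} refers to the bit size of $B$, and
all implied constants are absolute. We call a subset of $\Z^3$ \emph{simple} if it
is the set of lattice points in a Boolean combination of polynomially many
half-spaces. Two remarks will be used repeatedly.

First, $k$ planes divide $\R^3$ into $O(k^3)$ relatively open convex cells. So
polynomially many simple sets divide $\Z^3$ into polynomially many simple parts.
Second, consider polynomially many linear inequalities in $h$ and a bounded number
of further real unknowns. By Fourier--Motzkin elimination, the set of $h\in\Z^3$
for which they have a solution is simple.

\begin{thm}\label{thm:three}
The set $\cN(B)$ is the set of lattice points in a union of polynomially many
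polytopes of dimension at most two.
\end{thm}

\begin{proof}
We will show that $\cN(B)$ is finite, simple, and contained in polynomially many
planes. This suffices. Indeed, take the arrangement of all the planes involved,
and in each cell that meets $\cN(B)$ take the convex hull of the lattice points.

\smallskip
\emph{Step 1: reduction to plane sections.}
The planes $b\cdot x=0$, where $b$ runs over the nonzero rows of $B$, divide
$\R^3$ into pointed cones. Their extreme rays are spanned by cross products of
rows. Write $h\in\cN(B)$ as a nonnegative combination of at most three such
vectors from one cone. If one of the coefficients exceeded $1$, the corresponding
vector would be a third lattice point of $K(h)$. Therefore $\|Bh\|\le2^D$ for all
$h\in\cN(B)$, where $D$ is polynomial.

Divide the lattice points with $\|Bh\|\le 2^D$ into classes, according to their
position relative to the planes $b\cdot x=0$ and $b\cdot x=\pm2^k$ for
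$0\le k\le D$. There are polynomially many classes and they are simple. If $h,h'$
are in the same class, then for every row $b$ the numbers $b\cdot h$ and
$b\cdot h'$ have the same sign, and $|b\cdot h'|\le2|b\cdot h|$.

Fix a class which contains some $h_0\in\cN(B)$. Let $P$ be the set of rows that
are positive on this class and let $Q$ be the set of the other rows. Put
\[ C_1=\{x\mid b\cdot x\le0 \text{ for all } b\in Q\},\qquad
   C_2=\{x\mid b\cdot x\ge0 \text{ for all } b\in P\}. \]
For $h,h'$ in the class we have
\begin{equation}\label{eq:class}
K(h)=C_1\cap(h-C_2),\qquad K(h')\subseteq2K(h),\qquad h,\ 2h-h'\in C_1\cap C_2 .
\end{equation}

By Proposition \ref{prop:flat}, some primitive integral form $\ell$ has width at
most $\kappa$ on $K(h_0)$. We can choose $\ell$ of polynomial bit size. If
$K(h_0)$ is three-dimensional this is automatic, because its vertices have
polynomial bit size. Otherwise we take $\ell$ proportional to a nonzero row that
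is constant on $K(h_0)$. By \eqref{eq:class}, $|\ell|\le2\kappa$ on $K(h)$ for
every $h$ in the class. In particular the class lies in $O(1)$ planes $\ell=H$.

Let $X$ be the part of the class in one of these planes. Changing the sign of
$\ell$ if necessary, we assume $H\ge0$. Fix an integer $i$ with $|i|\le2\kappa$
and put
\[ F=C_1\cap\{\ell=i\},\qquad G=C_2\cap\{\ell=H-i\},\qquad S(h)=F\cap(h-G). \]
For $h\in X$, the set $S(h)$ is the section of $K(h)$ by the plane $\ell=i$. Let
$Y$ be the set of $h\in X$ for which $S(h)$ has a lattice point other than $0$
and $h$. Equivalently, a point $h\in X$ lies in $Y$ when
\begin{equation}\label{eq:sum}
h=z+y\quad\text{for some nonzero lattice points } z\in F,\ y\in G .
\end{equation}
The set $\cN(B)\cap X$ is the complement in $X$ of the union of the sets $Y$ for
the various $i$. So it remains to prove that $Y$ is simple.

\smallskip
\emph{Step 2: the shape of the sections.}
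We discard the simple set of those $h\in X$ with $S(h)=\emptyset$. Let $w_b(h)$ be
the width of the row $b$ on $S(h)$, and let $\Delta(h)=S(h)-S(h)$. Then
\[ \Delta(h)=\{x\mid \ell(x)=0,\ |b\cdot x|\le w_b(h)\text{ for all rows } b\}. \]
When $S(h)$ is a polygon this holds because every edge of $\Delta(h)$ is parallel
to an edge of $S(h)$. When $S(h)$ is a segment or a point it holds because the
rows of width zero cut out its direction in the plane, and the rows span $\R^3$.

The numbers $w_b(h)$ are rational of polynomial bit size. So each of them is zero
or lies between $2^{-D'}$ and $2^{D'}$, where $D'$ is polynomial. The conditions
$w_b(h)\ge2^k$ with $|k|\le D'$ define simple sets. They divide $X$ into
polynomially many simple parts, and
\begin{equation}\label{eq:shape}
\Delta(h')\subseteq2\Delta(h)\quad\text{for } h,h' \text{ in the same part.}
\end{equation}

\smallskip
\emph{Step 3: the position of the sections.}
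Put $c=2\kappa+2$. We claim that, after a further division into polynomially many
simple parts, each part $X'$ has the following property. Fix $h_1\in X'$ and write
$\Delta=\Delta(h_1)$. Then there is a point $u$ such that either
\begin{equation}\label{eq:anchor}
S(h)\subseteq u+c\Delta\quad\text{for all } h\in X',
\end{equation}
or $h-S(h)\subseteq u+c\Delta$ for all $h\in X'$. We consider two cases.

\begin{enumerate}
\item Suppose that $0<i<H$. By \eqref{eq:class}, the section $S(h_1)$ contains
both $\frac iHh_1$ and $\frac iHh_1+\frac1H(h-h_1)$ for every $h\in X$. Hence
$h-h_1\in H\Delta$. Since $\frac iHh\in S(h)$, for $h\in X'$ we obtain
\[ S(h)\subseteq \tfrac iHh+2\Delta\subseteq\tfrac iHh_1+(i+2)\Delta , \]
and \eqref{eq:anchor} follows.

\item Suppose that $i\le0$ or $i\ge H$. Two independent rows $b,b'$ define a line
$b\cdot x=b'\cdot x=0$. Let $W$ consist of the origin and of all points where such
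a line crosses the plane $\ell=i$ or the plane $\ell=H-i$ transversally. We show
that $S(h)$ contains $u$ or $h-u$ for some $u\in W$.

For $i=0$ or $i=H$ take $u=0$. Otherwise let $v$ be a vertex of $K(h)$ which
maximizes $\ell$ if $i>H$, and minimizes $\ell$ if $i<0$. Since $S(h)$ is
nonempty, both segments $[0,v]$ and $[h,v]$ meet the plane $\ell=i$, and they do
so transversally. Three independent rows are tight at $v$. Two of them, say $b$
and $b'$, belong to the same one of the sets $P$ and $Q$. If they are in $Q$, they
vanish on $v$, and $[0,v]$ meets the plane at a point of $W$. If they are in $P$,
they vanish on $h-v$, and $[h,v]$ meets the plane at a point $h-u$ with $u\in W$.

The $O(m^2)$ conditions $u\in S(h)$ and $h-u\in S(h)$ define simple sets. After
dividing according to these sets, the claim follows from \eqref{eq:shape}.
\end{enumerate}

The rest of the argument is symmetric in $F$ and $G$. So we may assume that
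\eqref{eq:anchor} holds.

\smallskip
\emph{Step 4: the lattice points of the sections.}
We show that $Y\cap X'$ is simple. Suppose first that $S(h_1)$ has lattice width
greater than $2\kappa$ in the plane $\ell=i$. By \eqref{eq:shape} and Proposition
\ref{prop:flat}, every $S(h)$ with $h\in X'$ then has at least three lattice
points. Hence $X'\subseteq Y$.

Otherwise there is an integral form $\lambda$, primitive on $\ker\ell\cap\Z^3$,
such that $|\lambda|\le2\kappa$ on $\Delta$. Let $e$ be a primitive lattice vector
with $\ell(e)=\lambda(e)=0$. The lattice points of $u+c\Delta$ lie on $O(1)$ lines
parallel to $e$.

If $2e\notin\Delta$, each of these lines contains $O(1)$ lattice points of
$u+c\Delta$. Then there are only $O(1)$ candidates for $z$ in \eqref{eq:sum}. Each
gives the simple condition $h-z\in G\setminus\{0\}$, and we are done.

Suppose finally that $2e\in\Delta$. By \eqref{eq:shape}, $e\in\Delta(h)$ for all
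$h\in X'$. Call a set of consecutive lattice points on a line parallel to $e$ a
\emph{run}; it may be infinite. The nonzero lattice points of $F\cap(u+c\Delta)$
form $O(1)$ finite runs. It suffices to treat condition \eqref{eq:sum} with $z$ in
one such run $Z$. Consider the interval
\[ J=\{\lambda(x)\mid x\in G,\ x+e\in G\} \]
and the set $G'=\{x\in G\mid\lambda(x)\in J,\ |\lambda(x)|\ge1\}$. This set is a
union of two polyhedra and does not contain $0$.

A lattice point $h$ lies in $Z+(G'\cap\Z^3)$ if and only if it lies in
$\conv(Z)+G'$. Indeed, suppose that the segment $h-\conv(Z)$ meets $G'$. The
endpoints of this segment are lattice points. The line through it in the direction
$e$ meets $G'$ in a closed interval containing a translate of $[0,e]$. This
interval either contains an endpoint of the segment or is contained in the
segment, and in both cases they share a lattice point. So the decompositions
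\eqref{eq:sum} with $y\in G'$ give a simple set.

Now let $h=z+y$ be as in \eqref{eq:sum}, with $h\in X'$ and $y\notin G'$. The set
$h-S(h)\subseteq G$ contains $y$ and also a pair of points $x,x+e$. The form
$\lambda$ has width at most $4\kappa$ on it. Thus the integer $\lambda(y)$ is zero,
or it lies outside $J$ at distance at most $4\kappa$ from $J$. This leaves $O(1)$
values, independent of $h$. For each value, the nonzero lattice points of $G$ at
which $\lambda$ takes that value form at most two runs. The sum of $Z$ and a run
is again a run, and a run is simple. Hence $Y\cap X'$ is simple.
\end{proof}

Together with Proposition \ref{prop:dictionary} this gives the following.

\begin{cor}\label{cor:three}
The indispensable binomials of a toric ideal of codimension three correspond to
the lattice points of polynomially many polytopes of dimension at most two. In
particular, Lov\'asz's conjecture holds for $n=3$ and all $m$.
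\end{cor}

\section{Generic monomial curves and gaps of numerical semigroups}
\label{sec:curves}

In this section the implied constants depend only on $n$. If $m=n+1$, we may take
$A$ to be a list of coprime positive integers, namely the absolute values of the
maximal minors of $B$. Then $I_A$ is the ideal of a monomial curve.

We first show that any matrix of this shape can be replaced by the matrix of a
generic monomial curve of comparable bit size. The density of generic matrices is
due to B\'ar\'any and Scarf \cite{BS}. The last perturbation in the proof adapts a
device of Paz and Schnorr \cite{PaS}.

\begin{prop}\label{prop:perturb}
Let $n\ge2$ and let $B_0$ be an integer $(n+1)\times n$ matrix satisfying
\eqref{eq:positive}, with entries of absolute value at most $\beta$, where
$\beta\ge2$. There is a generic integer matrix $B$ of the same shape, satisfying
\eqref{eq:positive}, with the following properties. Its entries have absolute
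value at most $\beta^{O(1)}$, its maximal minors have greatest common divisor $1$,
and for all $h,z\in\Z^n$ with $\|h\|\le\beta$,
\begin{equation}\label{eq:stable}
B_0z<(B_0h)^+\ \Longrightarrow\ z\in K_B(h)\ \Longrightarrow\ z\in K_{B_0}(h).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:positive}, the maximal minors of $B_0$, with suitable signs, are the
coefficients of a strictly positive linear relation among its rows. Let
$\mathcal U$ be the set of real matrices whose entries differ from those of $B_0$
by at most $\delta$. For a suitable $\delta=\beta^{-O(1)}\le 1$, the rows $b_i'$
of every $B'\in\mathcal U$ satisfy a relation $\sum\alpha_ib_i'=0$, where the
$\alpha_i$ are the signed maximal minors and $1/2\le\alpha_i\le\beta^{O(1)}$. This
relation and Cramer's rule give
\begin{equation}\label{eq:norm}
\|x\|\le\beta^{O(1)}\max_i\, b_i'\cdot x\qquad\text{for all } x\in\R^n.
\end{equation}
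In particular $B'$ satisfies \eqref{eq:positive}.

The polytope $K_{B'}(h)$ is a translate of
$\{x\mid b_i'\cdot x\le\rho\text{ for all }i\}$, where
\[ \rho=\frac{\sum\alpha_i(b_i'\cdot h)^+}{\sum\alpha_i}\ge\beta^{-O(1)}\|h\|. \]
If $\rho>n\beta$, its interior contains a closed unit cube and hence a lattice
point. So there is an integer $R$, with $\beta\le R\le\beta^{O(1)}$, which bounds
the norms of all neighbors of all $B'\in\mathcal U$. By \eqref{eq:norm} we may
assume that $R$ also bounds the norms of the points of $K_{B'}(h)$ for
$\|h\|\le\beta$.

Decrease $\delta$ so that $nR\delta<1/2$. Then \eqref{eq:stable} holds with any
$B'\in\mathcal U$ in place of $B$, because $B_0z$ and $B_0h$ are integer vectors.
Multiplying a matrix by a positive number does not change the polytopes $K(h)$.
It therefore suffices to find an integer matrix $B$ of the required size, with
coprime maximal minors, such that a positive multiple of $B$ lies in $\mathcal U$
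and no row of $B$ vanishes at a point of
\[ V=\{x\in\Z^n\mid 0<\|x\|\le R\}. \]

The vector $(1,R+1,\ldots,(R+1)^{n-1})$ is not orthogonal to any point of $V$.
Add it to every row of $T_1B_0$ and call the result $B_1$. For a sufficiently
large integer $T_1\le\beta^{O(1)}$, no row of $B_1$ vanishes at a point of $V$,
and $B_1/T_1$ is within $\delta/2$ of $B_0$.

Choose $U\in GL_n(\Z)$ so that the first $n$ rows of $B_1U$ are in lower
triangular Hermite normal form. The entries of $U$ and $U^{-1}$ have absolute
value at most $\beta^{O(1)}$. Let $E$ be the $(n+1)\times n$ matrix with entry $1$
in the positions $(i,i+1)$ for $1\le i\le n-1$, with an integer $k$ in position
$(n+1,1)$, and with zeros elsewhere. Put
\[ B=TB_1+EU^{-1}, \]
where the integer $T$ exceeds the absolute values of all entries of $B_1U$.

The minor of $BU$ in rows $1,\ldots,n-1$ and columns $2,\ldots,n$ equals $1$.
Therefore the maximal minor of $BU$ that omits row $n$ has the form $\mu'\pm k$,
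with $\mu'$ independent of $k$. The maximal minor $\mu$ that omits row $n+1$ is
also independent of $k$. It satisfies $|\mu|=O(T^{2n})$, and it is nonzero once
$T$ exceeds a suitable power of $\beta$.

If $\mu$ has $\nu$ distinct prime factors, inclusion--exclusion shows that any
$4^\nu+1$ consecutive integers include one which is prime to $\mu$. The divisor
bound gives $4^\nu=O(|\mu|^{1/(4n)})$. So we can make the two minors coprime with
$0\le k=O(\sqrt T)$. For a sufficiently large $T\le\beta^{O(1)}$ we then have
$B/(TT_1)\in\mathcal U$ and $\|EU^{-1}x\|<T$ for all $x\in V$. The last inequality
shows that no row of $B$ vanishes at a point of $V$.
\end{proof}

A numerical semigroup is a projection of the set of lattice points of an orthant.
This point of view is central in \cite{BW}. The next theorem shows that the
complement of such a projection occurs inside the generating set of a generic
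monomial curve.

\begin{thm}\label{thm:gaps}
Let $r\ge2$ and $n=r+2$. Let $\Gamma$ be the semigroup generated by positive
integers $g_1,\ldots,g_r$, and let $w\in\Z^r$ satisfy $g\cdot w=1$. Let $N\ge4$ be
an integer with $N\ge g_1+\cdots+g_r$ and $N\ge\|w\|$. Then there is a monomial
curve in $(r+3)$-space, with exponents at most $N^{O(1)}$ and with a generic matrix
$B$ whose entries have absolute value at most $N^{O(1)}$, such that for
$0\le j\le N$,
\[ h_j=(jw,0,1)\in\cN(B)\quad\Longleftrightarrow\quad j\notin\Gamma . \]
\end{thm}

\begin{proof}
Write the points of $\R^{n}$ as $(y,s,t)$ with $y\in\R^r$. Put
\[ \gamma_i=g_i+N^{-8i},\qquad \gamma(y)=\sum_{i=1}^r\gamma_iy_i,\qquad
   \sigma=\sum_{i=1}^r\gamma_i, \]
so that $2\le\sigma\le N+1$. For $y\in\Z^r$ with $\|y\|\le3N^4$ we have
\begin{equation}\label{eq:gamma}
|\gamma(y)-g\cdot y|<\tfrac12,\qquad\text{and}\qquad
\gamma(y)=0\ \text{ only if }\ y=0 .
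\end{equation}
For the second statement, note that $\gamma(y)=0$ would force the last nonzero
coordinate of $y$ to be divisible by $N^8$. Consider the $r+3$ linear forms
\begin{align*}
p_1&=\gamma(y)+\tfrac12s+t, &
q_0&=-\gamma(y)+3Ns+(N+1)t,\\
p_2&=-\gamma(y)+(N+\tfrac12)s+(N+1)t, &
q_i&=y_i+\tfrac12s+N^3t\quad(1\le i\le r).
\end{align*}
Let $B_0$ be the integer matrix whose rows are $p_1,p_2,-q_0,\ldots,-q_r$, each
multiplied by $2N^{8r}$. These forms satisfy
\begin{align}
q_0-p_2&=(2N-\tfrac12)s,\label{eq:one}\\
q_0+\textstyle\sum_{i=1}^r\gamma_iq_i
  &=(3N+\tfrac12\sigma)s+(N+1+\sigma N^3)t,\label{eq:two}\\
p_1+p_2&=(N+1)s+(N+2)t.\label{eq:three}
\end{align}
In \eqref{eq:two} the coefficient of $s$ is at most $4N$ and that of $t$ is at
least $2N^3$. So at any point where $s\ge0$ and all $q_i\ge0$, we have
\begin{equation}\label{eq:four}
t\ge-\frac s8\qquad\text{and}\qquad p_1+p_2\ge\frac{7N+6}{8}\,s .
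\end{equation}

We check that $B_0$ satisfies \eqref{eq:positive}. Suppose that $p_1,p_2\le0$ and
that all $q_i\ge0$. Then $s\ge0$ by \eqref{eq:one}, so $s=0$ and $t\ge0$ by
\eqref{eq:four}. Now \eqref{eq:three} gives $t=0$ and \eqref{eq:two} gives $y=0$.

Let $0\le j\le N$. By \eqref{eq:gamma} and the bound $\|jw\|\le N^2$, all the forms
are positive at $h_j$, and $p_2(h_j)<N+2$. Hence $K_{B_0}(h_j)$ is defined by
\[ q_0,\ldots,q_r\ge0,\qquad p_1\le p_1(h_j),\qquad p_2\le p_2(h_j). \]
Let $(y,s,t)$ be a lattice point of this polytope. From \eqref{eq:one} we get
$s>-1$, so $s\ge0$. Since $p_1+p_2\le N+2$, the inequalities \eqref{eq:four} give
$s\le1$ and then $t\ge0$. By \eqref{eq:three}, the pair $(s,t)$ is one of $(0,0)$,
$(0,1)$ and $(1,0)$. By \eqref{eq:two}, $0\le q_i\le2N^4$ for all $i$. Hence
$\|y-jw\|\le3N^4$, and \eqref{eq:gamma} applies to $y-jw$.

\begin{enumerate}
\item If $(s,t)=(0,0)$, then \eqref{eq:two} gives $y=0$.
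\item If $(s,t)=(0,1)$, the inequalities for $p_1$ and $p_2$ give
$\gamma(y-jw)=0$. So the point is $h_j$.
\item If $(s,t)=(1,0)$, the inequalities $q_i\ge0$ give $y\in\N^r$. Those for
$p_1$ and $p_2$ give $|\gamma(y-jw)|\le1/2$. Hence $g\cdot y=j$, and $j\in\Gamma$.
\end{enumerate}
Thus for $j\notin\Gamma$ the only lattice points of $K_{B_0}(h_j)$ are $0$ and
$h_j$.

Conversely, let $j=g\cdot y$ with $y\in\N^r$. Then $|\gamma(y-jw)|<1/2$ and
$\gamma(y)<3N$. So the point $(y,1,0)$ satisfies all the inequalities of
$K_{B_0}(h_j)$ strictly.

Apply Proposition \ref{prop:perturb} to $B_0$, with a bound $\beta\le N^{O(1)}$
which is at least $N^2$. By \eqref{eq:stable}, the polytope $K_B(h_j)$ has a third
lattice point if and only if $j\in\Gamma$.
\end{proof}

By a \emph{convex piece} we mean the intersection of a convex subset of $\R^n$
with a coset of a subgroup of $\Z^n$. The set of lattice points of a polytope of
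any dimension is a convex piece.

\begin{cor}\label{cor:false}
Let $m>n\ge4$. For every prime $p$ there is a generic toric ideal of codimension
$n$ in $m$ variables, with a generic matrix $B$ whose entries have absolute value
at most $p^{O(1)}$, such that $\cN(B)$ is not a union of fewer than $p/2$ convex
pieces.
\end{cor}

\begin{proof}
Repeating a row of $B$ changes neither $\cN(B)$ nor genericity, and keeps the
maximal minors coprime. So we may assume that $m=n+1$. Apply Theorem
\ref{thm:gaps} with
\[ r=n-2,\qquad g=(p,p+1,\ldots,p+1),\qquad w=(-1,1,0,\ldots,0),\qquad N=rp^2. \]
The semigroup $\Gamma=\langle p,p+1\rangle$ has $p(p-1)/2$ gaps, and all of them
are less than $p(p-1)$.

Consider a convex piece contained in $\cN(B)$. The indices $j\in\{0,\ldots,N\}$
for which it contains $h_j$ form an arithmetic progression of gaps. Such a
progression has at most $p-1$ terms. This is clear if its difference is divisible
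by $p$. Otherwise $p$ consecutive terms would include a multiple of $p$, which is
not a gap. So at least $p/2$ pieces are needed to cover the points $h_j$ with
$j\notin\Gamma$.
\end{proof}

For fixed $m$ and $n$ these matrices have bit size $O(\log p)$, so the number of
pieces is exponential in the bit size. The case $n=1$ of the conjecture is
trivial. Combining Corollaries \ref{cor:three} and \ref{cor:false} with Scarf's
result for $n=2$, we obtain the complete answer.

\begin{thm}
For integers $m>n\ge1$, Lov\'asz's conjecture holds for generic $m\times n$
matrices if and only if $n\le3$.
\end{thm}

\section{Gr\"obner cones with many facets}\label{sec:groebner}

Fix a term order. Write each element of the reduced Gr\"obner basis of $I_A$ as
${\bf x}^{u^+}-{\bf x}^{u^-}$, with the leading term first, and let $C$ be the cone
generated by the vectors $u$. The \emph{Gr\"obner cone} of the term order is the
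dual cone of $C$. It is a full-dimensional cone of the Gr\"obner fan, see
\cite[Chapters 1 and 2]{St}. Its facets therefore correspond to the extreme rays
of $C$.

An indispensable binomial occurs in every reduced Gr\"obner basis. We will start
from a toric ideal of codimension three which has a polygon of indispensable
binomials. Then we add variables so that the cone over this polygon becomes a face
of $C$. The polygon is provided by a theorem of Rubin \cite{Ru}: for every $k$
there are positive integers $p,q,c$ such that the convex hull of
\[ \Omega=\{(s,t)\in\N^2\mid ps+qt\le c\} \]
has at least $k$ vertices.

\begin{thm}
Let $n\ge9$. For every $k$ there is a configuration $A$ of $n+3$ vectors in $\Z^3$
such that $I_A$ has codimension $n$ and has a Gr\"obner cone with at least $k$
facets.
\end{thm}

\begin{proof}
Choose $p,q,c$ as above. In $\Z^6$, with coordinates indexed by the variables
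$x_1,x_2,x_3,y_1,y_2,y_3$, consider the lattice $L$ of all vectors
\[ u(s,t,l)=\bigl((3c+1)l-s-t,\ s,\ t,\ -s,\ -t,\ ps+qt-cl\bigr),
\qquad (s,t,l)\in\Z^3. \]
It is saturated because $\gcd(3c+1,c)=1$, and it contains no nonzero nonnegative
vector. So it is the lattice of relations of six nonzero vectors in $\Z^3$ which
generate a pointed semigroup. Let $M_1,\ldots,M_{n-3}$ be the monomials
\[ x_1y_1,\quad x_1y_2,\quad x_2y_2,\quad x_2y_3,\quad x_3y_3,\quad x_1^{3c+2}, \]
the last one being repeated if $n>9$. We obtain $A$ by adding, for each $j$, a
variable $z_j$ with the same degree as $M_j$.

We first show that the binomial of $u(s,t,1)$ is indispensable for
$(s,t)\in\Omega$. One of its terms involves only the $x_i$ and the other only the
$y_i$. Suppose that subtracting $u(s',t',l')$ from the exponent of the first term
leaves a nonnegative vector. Then
\[ 0\le s'\le s,\qquad 0\le t'\le t,\qquad ps'+qt'\le cl', \]
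\[ (s-s')+(t-t')\le(3c+1)(1-l'). \]
Hence $(s',t',l')$ is $(0,0,0)$ or $(s,t,1)$. So the two terms are the only
monomials of the fiber that involve no $z_j$. Neither of them is divisible by any
$M_j$, and therefore they form the whole fiber.

Next we show that if neither term of the binomial of $u(s,t,l)\ne0$ is divisible
by any $M_j$, then up to sign it is one of these indispensable binomials. We may
assume that $l\ge0$. If $st<0$, one of the terms is divisible by $x_2y_2$. If
$s,t\le0$ and $(s,t)\ne(0,0)$, one of the terms is divisible by $x_1y_1$ or
$x_1y_2$. Hence $s,t\ge0$. If $ps+qt>cl$, one of the terms is divisible by
$x_2y_3$ or $x_3y_3$. Hence $ps+qt\le cl$. It follows that $l\ge1$ and that the
exponent of $x_1$ is at least $(2c+1)l$. This exponent is less than $3c+2$, so
$l=1$ and $(s,t)\in\Omega$.

Choose positive real numbers $\theta_1,\ldots,\theta_{n-3}$ which are linearly
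independent over $\mathbb Q$. Let $\omega$ be the weight vector with value
$-\theta_j$ on $z_j$ and value $0$ on the other variables. Order monomials first
by a positive grading which is constant on fibers, then by $\omega$, and then
lexicographically with $x_1$ largest. For this term order $\omega$ is nonnegative
on $C$. Thus $C_0=C\cap\omega^\perp$ is a face of $C$, generated by those vectors
$u$ of the reduced Gr\"obner basis for which $\omega\cdot u=0$.

Such a vector $u$ involves no $z_j$, by the choice of the $\theta_j$. The monomial
${\bf x}^{u^-}$ is standard, so both terms of the binomial have the least weight
in their fiber. Replacing a factor $M_j$ by $z_j$ would lower the weight, so
neither term is divisible by any $M_j$. By the above and the choice of the
lexicographic order, $u=u(s,t,1)$ for some $(s,t)\in\Omega$. Conversely, all these
vectors occur in the reduced Gr\"obner basis, because their binomials are
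indispensable.

Hence $C_0$ is linearly isomorphic to the cone over $\conv(\Omega)$. It has at
least $k$ extreme rays, and each of them is an extreme ray of $C$.
\end{proof}

\end{document}
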